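\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\bigskip}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}

\title{Global finite energy solutions of the Boltzmann equation for Haldane statistics in any dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
The Boltzmann equation for Haldane statistics with parameter $\alpha$ is considered on a torus of dimension $d\geq2$. For $\frac15\leq\alpha\leq1$ and all hard and soft kernels with angular cut-off, hard spheres included, every initial datum of finite energy gives rise to a global solution. The solutions are sequentially stable in the strong $L^1$ topology. For anyons with the bounded kernels of Arkeryd and Nouri, the same holds for every $\alpha\in\,]0,1]$, with uniqueness under their remaining assumptions.

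\footnotetext[1]{Key words; anyon, Haldane statistics, quantum Boltzmann equation, Young measure, strong compactness.}

\section{Fractional statistics and the Boltzmann equation.}
In the plane, the exchange of two identical particles can multiply the wave function by an arbitrary phase \cite{LM}. Such particles are known as anyons. Haldane \cite{H} described fractional statistics in any dimension through an exclusion principle with a parameter $\alpha$. It runs from $0$ for bosons to $1$ for fermions, and equals $\frac12$ for semions and $\frac13$, $\frac15$ for the quasi-holes of the first Laughlin states. The equilibria were found by Wu \cite{W}. The corresponding kinetic equation, due to Bhaduri, Bhalerao and Murthy \cite{BBM}, is
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=Q(f),\quad f(0,\cdot,\cdot)=f_0,\qquad (t,x,v)\in\R_+\times\T^d\times\R^d.
\end{equation}
Here $\T^d=\R^d/\mathbb{Z}^d$, the values of $f$ lie in $[0,\frac1\alpha]$, and
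\begin{align*}
&Q(f)=Q^+(f)-Q^-(f)=\int_{\R^d\times S^{d-1}}BY\,dv_*d\sigma-\int_{\R^d\times S^{d-1}}BX\,dv_*d\sigma,\\
&X=ff_*F(f')F(f'_*),\qquad Y=f'f'_*F(f)F(f_*),
\end{align*}
with the filling factor $F(f)=(1-\alpha f)^\alpha(1+(1-\alpha)f)^{1-\alpha}$. As usual $f,f_*,f',f'_*$ are the values at $v$, $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma.
\]
The kernel $B\geq0$ is a measurable function of $|v-v_*|$ and of $\cos\vartheta=\sigma\cdot\frac{v-v_*}{|v-v_*|}$. Since $X$ and $Y$ are even in $\sigma$, it may be taken even in $\cos\vartheta$.

For fermions the terms of degree four in $Y-X$ cancel. Large data solutions were obtained in that case by Dolbeault \cite{D} for integrable kernels, and by Lions \cite{L} for general cut-off kernels through weak compactness. For the related Landau--Fermi--Dirac equation, see \cite{S} and \cite{GH}.

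For $0<\alpha<1$ the space-homogeneous problem was solved by Arkeryd \cite{A}. The space-dependent theory begins with the following theorem of Arkeryd and Nouri, whose hypotheses are recalled in Section 2.

\begin{proposition}\label{AN}{\rm\cite{AN1}}
Let $d=2$. Let $B$ satisfy \eqref{B2} and \eqref{B3}, and vanish for $|v-v_*|<\gamma_0$. Let $f_0$ satisfy \eqref{f1} and \eqref{f2}, and depend on one space variable only. Then \eqref{eq} has a unique global strong solution in the slab. It is stable in $L^1$, conserves mass, momentum and energy, and stays away from $\frac1\alpha$ after an initial layer.
\end{proposition}

The large data problem in several space dimensions is left open in \cite{AN1}. The same authors later treated $v\in\R^3$ in \cite{AN2}. For bounded kernels their result is local in time and restricted to the slab. It is global, in up to three space dimensions, when $B\leq c|v-v_*|^{-3-\eta}$ for some $\eta>0$.

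Both papers rest on a bound for $\sup_x\int f\,dv$. No such bound is known for hard spheres in $\T^3$. Weak compactness does not replace it, since $F$ is non-linear. Nor is the cubic operator $\int Bf'f'_*F(f_*)dv_*d\sigma$ smoothing in $v$, as the identity
\begin{equation}\label{res}
e^{i\xi\cdot v'}e^{i\xi\cdot v'_*}e^{-i\xi\cdot v_*}=e^{i\xi\cdot v},\qquad\xi\in\R^d,
\end{equation}
shows. Collisions can thus pass oscillations from one velocity to another, at a rate for which there is no a priori bound. It will be proved that for $\alpha\geq\frac15$ they cannot increase the total amount of oscillation, when this is suitably measured.

\section{The main results.}
The general assumption on the kernel is that of DiPerna and Lions \cite{DL}. For every $R>0$,
\begin{equation}\label{B1}
A_R(v_*):=\int_{|v|\leq R}\int B\,d\sigma dv\quad\text{is locally bounded, and}\quad\lim_{|v_*|\to\infty}\frac{A_R(v_*)}{|v_*|^2}=0.
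\end{equation}
It holds for $B=|v-v_*|^\gamma b(\cos\vartheta)$ with $-d<\gamma<2$ and $b$ integrable on the sphere, in particular for hard spheres. The anyon kernels of \cite{AN1}, written in the variable $\sigma$, satisfy for some $B_0,\kappa>0$ the stronger condition
\begin{equation}\label{B2}
d=2,\qquad B\leq B_0,\qquad B=0\ \text{ for }|\cos\vartheta|>1-\kappa.
\end{equation}
The initial datum is only required to be measurable, with
\begin{equation}\label{f1}
0\leq f_0\leq\frac1\alpha,\qquad\int(1+|v|^2)f_0\,dxdv<\infty.
\end{equation}
Set $f^\sharp(t,x,v)=f(t,x+tv,v)$, and
\[
h(r)=\int_0^r\log\frac y{F(y)}\,dy,\qquad\mathcal D(X,Y)=(X-Y)\log\frac XY\in[0,\infty],\qquad\mathcal D(0,0)=0.
\]

\begin{definition}
A solution of \eqref{eq} is a function $f\in C([0,\infty[;L^1(\T^d\times\R^d))$ with values in $[0,\frac1\alpha]$, such that $Q^\pm(f)\in L^1([0,T]\times\T^d\times\{|v|\leq R\})$ for all $T,R>0$, and for $t\geq0$,
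\begin{align}
&f^\sharp(t)=f_0+\int_0^tQ(f)^\sharp(s)\,ds,\label{mild}\\
&\int(1,v)f(t)\,dxdv=\int(1,v)f_0\,dxdv,\qquad\int|v|^2f(t)\,dxdv\leq\int|v|^2f_0\,dxdv,\label{cons}\\
&\int h(f(t))\,dxdv+\frac14\int_0^t\!\!\int B\,\mathcal D(X,Y)\,dvdv_*d\sigma dxds\leq\int h(f_0)\,dxdv.\label{ent}
\end{align}
\end{definition}
No renormalization is involved. The principal result reads as follows.

\begin{theorem}\label{th1}
Assume that either

{\rm(a)} $\frac15\leq\alpha\leq1$, $d\geq2$ and \eqref{B1} holds, or

{\rm(b)} $0<\alpha\leq1$ and \eqref{B2} holds.

\noindent Then \eqref{eq} has a solution for every $f_0$ satisfying \eqref{f1}.\\
Moreover, let $(f_j)$ be solutions whose initial values converge to $f_0$ in $L^1((1+|v|^2)dxdv)$. Then a subsequence converges in $C([0,T];L^1(\T^d\times\R^d))$, for every $T>0$, to a solution with initial value $f_0$.
\end{theorem}

For uniqueness, two more hypotheses of \cite{AN1} are used. For some $c_B,\gamma_0>0$,
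\begin{align}
&\int B\,d\sigma\geq c_B\quad\text{for }|v-v_*|\geq\gamma_0,\label{B3}\\
&\int\sup_xf_0(x,v)\,dv<\infty,\qquad\inf_xf_0(x,v)>0\quad\text{for a.a. }v.\label{f2}
\end{align}

\begin{theorem}\label{th2}
Let $0<\alpha\leq1$, and assume \eqref{B2}, \eqref{f1}, \eqref{B3} and \eqref{f2}. Then the solution $f$ on $\T^2\times\R^2$ is unique and conserves energy. For every $T>0$, $Q^\pm(f)\in L^1([0,T]\times\T^2\times\R^2)$, and there are $\eta_T,C_T>0$ such that for $t\leq T$,
\[
0<f(t)\leq\frac1\alpha-\eta_T\min(t,1),\qquad\|f(t)-\tilde f(t)\|_{L^1}\leq C_T\|f_0-\tilde f_0\|_{L^1}.
\]
Here $\tilde f$ is any solution, with an initial value $\tilde f_0$ subject only to \eqref{f1}.
\end{theorem}

\noindent\underline{\bf Remarks.}\\
Case (a) covers hard spheres in $\T^3\times\R^3$. For $\alpha\geq\frac15$ it settles the existence part of the problem raised in \cite{AN1}.\\
If $f_0$ is independent of some coordinates of $x$, so is the solution constructed below. Hence Theorem \ref{th2} contains Proposition \ref{AN}.\\
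Uniqueness and equality in the energy balance are not proved in the generality of Theorem \ref{th1}. Existence for $\alpha<\frac15$ under \eqref{B1} alone also remains open. The restriction on $\alpha$ enters only through Lemma \ref{sum}, which fails for $\alpha\leq\frac18$.

\medskip
In Section 3, the values of an approximating sequence at the four velocities of a collision are shown to behave in the limit as random variables, any three of which are independent. This relies on velocity averaging \cite{GLPS} and on the mechanism behind Lions' compactness of the gain term \cite{L}. Because of \eqref{res}, all four need not be independent. Oscillations are measured by the mean distance between two independent samples of the Young measure, a device that goes back to DiPerna's work on scalar conservation laws \cite{Di}.

Section 4 contains the two inequalities on which the paper rests. The oscillation produced at one velocity of a collision is bounded by the entropy production, and for $\alpha\geq\frac15$ its sum over the four velocities is non-positive. Theorem \ref{th1} is deduced in Section 5, and Theorem \ref{th2} is proved in Section 6.

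\section{Approximations and their Young measures.}
From now on $\alpha f$ is renamed $f$, and $B/\alpha$ is renamed $B$. Then $0\leq f\leq1$, and the equation and \eqref{mild}--\eqref{ent} keep their form, with
\[
F(r)=(1-r)^\alpha(1+\beta r)^{1-\alpha},\qquad\beta=\frac{1-\alpha}\alpha.
\]
This function is concave on $[0,1]$, and $1-r\leq F(r)\leq1+\beta r$. Distinguishing $r\geq e^{-|v|}$ from $r<e^{-|v|}$ gives
\begin{equation}\label{hb}
|h(r)|\leq Cr(1+|\log r|)\leq C\big(r(1+|v|)+e^{-|v|/2}\big).
\end{equation}
The measures $dvdv_*d\sigma$ and $dm:=B\,dvdv_*d\sigma$ are invariant under the exchanges $v\leftrightarrow v_*$, $v'\leftrightarrow v'_*$ and $(v,v_*)\leftrightarrow(v',v'_*)$. These will be called the collision symmetries.

For integers $j\geq2\max F$, set
\[
F_j(r)=\min\{F(r),j(1-r)\},\qquad\chi_j=\1_{|v|^2+|v_*|^2\leq j^2},\qquad\delta_j=j^{-d-3}.
\]
Define $Q_j$ and $h_j$ as $Q$ and $h$, with $B\chi_j$ and $F_j$ in place of $B$ and $F$. The functions $F_j$ are Lipschitz continuous, equal $F$ on $[0,\frac12]$, satisfy $1-r\leq F_j\leq F$, and converge uniformly to $F$. In particular
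\begin{equation}\label{hj}
|h_j(r)-h(r)|\leq2r\int_0^1\log\frac F{F_j}\,dy=o(1)\,r.
\end{equation}
Let $f_{0,j}=\min\{\max\{f_0,\delta_j\},1-\delta_j\}$ for $|v|\leq j$, and $f_{0,j}=f_0$ for $|v|>j$. Then
\[
\int(1+|v|^2)\sup_x|f_{0,j}-f_0|\,dv\to0.
\]

\begin{lemma}\label{app}
The equation $f_j^\sharp(t)=f_{0,j}+\int_0^tQ_j(f_j)^\sharp ds$ has a unique solution with values in $[0,1]$. It satisfies \eqref{cons} and \eqref{ent} with equality, when $B,F,h,f_0$ are replaced by $B\chi_j,F_j,h_j,f_{0,j}$.
\end{lemma}
\pf{Lemma \ref{app}}
Let $[f]=\min\{\max\{f,0\},1\}$. Since $\sup_v\int B\chi_jdv_*d\sigma<\infty$, the map $f\mapsto Q_j([f])$ is globally Lipschitz continuous on $L^\infty$. Picard iteration gives a unique global solution $f_j$ with this right hand side. For $|v|>j$, $f_j^\sharp$ is constant in time. For $|v|\leq j$, one has $-C_j[f_j^\sharp]\leq\partial_tf_j^\sharp\leq C_j(1-[f_j^\sharp])$, so that
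\[
\delta_je^{-C_jt}\leq f_j\leq1-\delta_je^{-C_jt}.
\]
Hence $[f_j]=f_j$. The multipliers $1,v,|v|^2,h_j'(f_j)$ are bounded for $|v|\leq j$ and bounded $t$, and the identities follow from the collision symmetries.\cqfd

Up to the end of Section 5, $(f_j)$ denotes either these approximations, or a sequence of solutions as in the second part of Theorem \ref{th1}. In the latter case put $\chi_j=1$, $F_j=F$ and $h_j=h$. Write
\[
X_j=\chi_jf_jf_{j*}F_j(f_j')F_j(f_{j*}'),\qquad Y_j=\chi_jf_j'f_{j*}'F_j(f_j)F_j(f_{j*}).
\]
In both cases, by \eqref{hb} and \eqref{hj},
\begin{equation}\label{ap}
\sup_t\int(1+|v|^2)f_j\,dxdv+\int_0^\infty\!\!\int\mathcal D(X_j,Y_j)\,dmdxdt\leq C.
\end{equation}

\begin{lemma}\label{tail}
For $T,R>0$,
\[
\lim_{L\to\infty}\sup_j\int_0^T\!\!\int_{|v|\leq R,\,|v_*|>L}(X_j+Y_j)\,dmdxdt=0.
\]
The sequence $(f_j^\sharp)$ is equicontinuous from $[0,T]$ into $L^1(\T^d\times\R^d)$.
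\end{lemma}
\pf{Lemma \ref{tail}}
Since $X_j\leq Cf_{j*}$, the integral of $X_j$ is at most $CT\sup_{|v_*|>L}A_R(v_*)|v_*|^{-2}$. For $Y_j$ use, as in \cite{DL}, that $Y_j\leq\Lambda X_j+\mathcal D(X_j,Y_j)/\log\Lambda$ for $\Lambda>1$. Let first $L$ and then $\Lambda$ tend to infinity.

If $\omega(R,L)$ denotes the supremum in the statement, then
\[
\|f_j^\sharp(t)-f_j^\sharp(s)\|_{L^1}\leq CR^{-2}+\omega(R,L)+C_{R,L}|t-s|,\qquad s,t\leq T.
\]
This gives the equicontinuity.\cqfd

After extraction of a subsequence, $(f_j)$ generates a Young measure $\mu_{t,x,v}$ on $[0,1]$, and $(f_j,f_{j*},f_j',f_{j*}')$ generates a Young measure on $[0,1]^4$ depending on $(t,x,v,v_*,\sigma)$; see \cite{Ba}. We regard the latter as the law of four random variables $g_1,\dots,g_4$, with expectation $\E$. Thus for continuous $\Phi$,
\[
\Phi(f_j,f_{j*},f_j',f_{j*}')\rightharpoonup\E\,\Phi(g_1,g_2,g_3,g_4)\quad\text{weakly-$*$ in }L^\infty.
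\]
The laws of $g_1,\dots,g_4$ are the values of $\mu$ at $v,v_*,v',v'_*$. A collision symmetry acts on the joint law by the corresponding permutation of the variables.

\begin{lemma}\label{ind}
For a.a. $(t,x,v,v_*,\sigma)$, any three of $g_1,\dots,g_4$ are independent.
\end{lemma}
\pf{Lemma \ref{ind}}
The averaging lemma of \cite{GLPS} states that if $u_j$ and $(\partial_t+v\cdot\nabla_x)u_j$ are bounded in $L^2_{loc}$, then $\int u_j\zeta\,dv$ is relatively compact in $L^2_{loc}$ for $\zeta\in C_c(\R^d)$. For a polynomial $\eta$ and $\tau>0$, it applies to
\[
u_j(t,x,v)=\frac1\tau\int_0^\tau\eta(f_j)(t+s,x+sv,v)\,ds.
\]
By Lemma \ref{tail}, $u_j-\eta(f_j)\to0$ in $L^1([0,T]\times\T^d\times\R^d)$ as $\tau\to0$, uniformly in $j$. So $\int\eta(f_j)\zeta\,dv$ converges in $L^1_{loc}$. Use countably many $\eta$ and $\zeta$, and extract again. Then for a.a. $(t,x)$ and all continuous $\eta$,
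\[
\eta(f_j(t,x,\cdot))\rightharpoonup\bar\eta(t,x,\cdot):=\int\eta\,d\mu_{t,x,\cdot}\quad\text{weakly-$*$ in }L^\infty(\R^d).
\]
Fix such a point $(t,x)$, continuous functions $\eta_1,\eta_2,\eta_3$, and $\omega\in C^\infty(S^{d-1})$. As $d\geq2$, the Fourier transform of $\omega\,d\sigma$ tends to zero at infinity. Hence for each $\rho>0$, the bounded sequence
\[
z\mapsto\int\eta_3(f_j)(z+\rho\sigma)\omega(\sigma)\,d\sigma
\]
converges strongly in $L^2_{loc}(\R^d)$. Take $z=\frac{v+v_*}2$ and $\rho=\frac{|v-v_*|}2$. By dominated convergence, $\int\eta_3(f_j')\omega\,d\sigma$ converges strongly in $L^2_{loc}(dvdv_*)$ to $\int\bar\eta_3(v')\omega\,d\sigma$. The tensor product $\eta_1(f_j)\eta_2(f_{j*})$ converges weakly-$*$ to $\bar\eta_1(v)\bar\eta_2(v_*)$. Consequently
\[
\eta_1(f_j)\eta_2(f_{j*})\eta_3(f_j')\rightharpoonup\bar\eta_1(v)\bar\eta_2(v_*)\bar\eta_3(v')
\]
weakly-$*$ in $(v,v_*,\sigma)$, and then by dominated convergence in all variables. This is the independence of $g_1,g_2,g_3$. The other triples follow from the collision symmetries.\cqfd

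Oscillations will be measured in a variable $\psi$ adapted to $F$. Let $r_*$ be the point where $F$ attains its maximum $K$, and set
\[
M(r)=\max_{[0,r]}F,\qquad\psi(r)=\int_0^r\frac{dy}{M(y)},\qquad p(r)=\frac{F(r)}{M(r)},\qquad q(r)=\frac r{M(r)}.
\]
For $\alpha\geq\frac12$, simply $M=1$. In general $1\leq M\leq K$, $\psi\in C^1([0,1])$, and $p$ is non-increasing. The function $q$ is increasing, since
\begin{equation}\label{q}
q'(r)=\frac1{F(r)(1-r)(1+\beta r)}\ \text{ for }r<r_*,\qquad q'(r)=\frac1K\ \text{ for }r>r_*.
\end{equation}
Also $q'\leq1/M\leq1$. A tilde will denote an independent copy. Put
\[
\xi_i=g_i\ \ (i=1,2),\qquad\xi_i=-g_i\ \ (i=3,4),\qquad J_i=\E\big[\sgn(\xi_i-\tilde\xi_i)\,|\,\xi_i\big],
\]
with $\sgn0=0$. Up to the end of Section 5, $X$ and $Y$ stand for the random variables
\[
X=g_1g_2F(g_3)F(g_4),\qquad Y=F(g_1)F(g_2)g_3g_4.
\]
Define
\[
T_i=\E\big[J_i\psi'(g_i)(Y-X)\big],\qquad D=\E\big(\sqrt X-\sqrt Y\big)^2.
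\]
Since $4(\sqrt a-\sqrt b)^2\leq\mathcal D(a,b)$, a passage to the limit in \eqref{ap} on compact sets gives
\begin{equation}\label{Dint}
\int_0^\infty\!\!\int D\,dmdxdt<\infty.
\end{equation}
Finally let
\[
G(t,x,v)=\iint|\psi(r)-\psi(\tilde r)|\,d\mu_{t,x,v}(r)d\mu_{t,x,v}(\tilde r),\qquad w(t,x,v)=\int r\,d\mu_{t,x,v}(r).
\]
Then $0\leq G\leq2w$, and $G$ vanishes exactly where $\mu$ is a Dirac mass. The mass and energy of $w(t)$ are bounded by \eqref{ap}.

\begin{lemma}\label{Geq}
The function $T_1$ is $dmdxdt$-integrable on $\{t\leq T,|v|\leq R\}$, and almost everywhere
\[
G^\sharp(t)=2\int_0^t\Big(\int BT_1\,dv_*d\sigma\Big)^\sharp(s)\,ds.
\]
\end{lemma}
\pf{Lemma \ref{Geq}}
For a polynomial $\eta$, the chain rule along characteristics gives
\[
\eta(f_j)^\sharp(t)=\eta(f_j(0))+\int_0^t\Big(\int B\eta'(f_j)(Y_j-X_j)\,dv_*d\sigma\Big)^\sharp ds.
\]
The kernel is integrable on $\{|v|\leq R,|v_*|\leq L\}$, and Lemma \ref{tail} controls $|v_*|>L$. So $\E(X+Y)$, which dominates $|T_1|$, is integrable on $\{t\leq T,|v|\leq R\}$, and in the weak limit
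\[
\bar\eta^\sharp(t)=\eta(f_0)+\int_0^t\Big(\int B\,\E[\eta'(g_1)(Y-X)]\,dv_*d\sigma\Big)^\sharp ds.
\]
By the product rule for absolutely continuous functions of $t$, every symmetric polynomial $\Phi$ in two variables satisfies
\[
\big(\E\,\Phi(g_1,\tilde g_1)\big)^\sharp(t)=\Phi(f_0,f_0)+2\int_0^t\Big(\int B\,\E[\partial_1\Phi(g_1,\tilde g_1)(Y-X)]\,dv_*d\sigma\Big)^\sharp ds,
\]
where $\tilde g_1$ is independent of $(g_1,\dots,g_4)$. By density this extends to symmetric $\Phi\in C^1([0,1]^2)$. Take $\Phi(r,\tilde r)=(\epsilon^2+(\psi(r)-\psi(\tilde r))^2)^{1/2}$, and let $\epsilon\to0$ using dominated convergence.\cqfd

\section{Two inequalities for a single collision.}
In this section $g_1,\dots,g_4$ are arbitrary random variables in $[0,1]$, any three of which are independent. The quantities $T_i$ and $D$ are defined as above, and the constants depend only on $\alpha$.

Write $\delta Z=Z-\E Z$. Let $Z_i$ be bounded functions of $g_i$. Expanding $Z_i=\E Z_i+\delta Z_i$ shows that
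\begin{equation}\label{exp}
\E\prod_{i=1}^4Z_i-\prod_{i=1}^4\E Z_i=\E\prod_{i=1}^4\delta Z_i=\E[Z_1\,\delta Z_2\,\delta Z_3\,\delta Z_4].
\end{equation}
The last term is at most $\|Z_1\|_\infty\prod_{i=2}^4\E|\delta Z_i|$ in absolute value.

\begin{lemma}\label{one}
For $0<\alpha\leq1$,
\begin{align}
&T_1\leq\E|\delta F(g_2)|\,\E|\delta g_3|\,\E|\delta g_4|+\E|\delta g_2|\,\E|\delta F(g_3)|\,\E|\delta F(g_4)|,\label{cub}\\
&T_1\leq CD.\label{TD}
\end{align}
\end{lemma}
\pf{Lemma \ref{one}}
By definition,
\[
T_1=\E[J_1p(g_1)F(g_2)g_3g_4]-\E[J_1q(g_1)g_2F(g_3)F(g_4)].
\]
Here $2\E[J_1p(g_1)]=\E[\sgn(g_1-\tilde g_1)(p(g_1)-p(\tilde g_1))]\leq0$, and likewise $\E[J_1q(g_1)]\geq0$. As $|J_1|,p,q\leq1$, \eqref{cub} follows from \eqref{exp}.

For \eqref{TD}, we pass to the fermionic variable $\varphi(r)=r/(r+F(r))$. Notice that $1\leq r+F(r)\leq1+K$. For $r>\tilde r$, concavity and $F(0)=1$ give $rF(\tilde r)-\tilde rF(r)\geq r-\tilde r$. The same quantity is at least $r(F(\tilde r)-F(r))$. Moreover $F'\leq\beta$, and $F$ is Lipschitz continuous on $[0,\frac12]$. It follows that
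\begin{equation}\label{lip}
|r-\tilde r|+|F(r)-F(\tilde r)|\leq C|rF(\tilde r)-\tilde rF(r)|\leq C|\varphi(r)-\varphi(\tilde r)|.
\end{equation}
Set
\[
\varphi_i=\varphi(g_i),\qquad k_i=\sqrt{\varphi_i(1-\varphi_i)},\qquad\bar\varphi_i=\E\varphi_i,\qquad s_i=\bar\varphi_i(1-\bar\varphi_i).
\]
Then $\E k_i^2\leq s_i$. Define $\epsilon_i\in[0,1]$ by $(\E k_i)^2=s_i(1-\epsilon_i)$, with $\epsilon_i=0$ if $s_i=0$, and let $\epsilon=\frac14\sum\epsilon_i$. Since $\varphi_i^2+k_i^2=\varphi_i$, the variable $U_i=((\delta\varphi_i)^2+(\delta k_i)^2)^{1/2}$ satisfies $\E U_i^2=s_i\epsilon_i$. Let
\[
\hat X=\varphi_1\varphi_2(1-\varphi_3)(1-\varphi_4),\qquad\hat Y=(1-\varphi_1)(1-\varphi_2)\varphi_3\varphi_4.
\]
Denote by $X_0,Y_0$ the same products formed with the $\bar\varphi_i$, and put $P=\sqrt{X_0Y_0}=\prod\sqrt{s_i}$. One has $(X,Y)=(\hat X,\hat Y)\prod(g_i+F(g_i))$. So by \eqref{exp},
\[
D\geq\E(\hat X+\hat Y)-2\E\prod k_i=X_0+Y_0-2P\prod\sqrt{1-\epsilon_i}+2\E\Big[\prod\delta\varphi_i-\prod\delta k_i\Big].
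\]
The last expectation is bounded in absolute value by
\[
\E\prod U_i\leq(\E U_1^2U_2^2)^{1/2}(\E U_3^2U_4^2)^{1/2}=P\prod\sqrt{\epsilon_i}.
\]
By the arithmetic-geometric inequality, $\prod\sqrt{\epsilon_i}\leq\epsilon^2$ and $\prod\sqrt{1-\epsilon_i}\leq(1-\epsilon)^2$. Therefore
\begin{equation}\label{coer}
D\geq\big(\sqrt{X_0}-\sqrt{Y_0}\big)^2+4P\epsilon(1-\epsilon).
\end{equation}

Suppose first that $\epsilon\leq\frac12$. Then \eqref{coer} gives $D\geq\epsilon(X_0+Y_0)$. Since $X_0\geq\bar\varphi_1s_2s_3s_4$ and $Y_0\geq(1-\bar\varphi_1)s_2s_3s_4$, we get $D\geq\epsilon s_2s_3s_4$. Now $\varphi_i-\tilde\varphi_i=a^2-b^2$, where $a=\sqrt{\varphi_i(1-\tilde\varphi_i)}$ and $b=\sqrt{\tilde\varphi_i(1-\varphi_i)}$. These satisfy $\E(a-b)^2=2s_i\epsilon_i$ and $\E(a+b)^2\leq4s_i$. Hence $\E|\varphi_i-\tilde\varphi_i|\leq s_i\sqrt{8\epsilon_i}$. By \eqref{cub} and \eqref{lip},
\[
T_1\leq C\prod_{i=2}^4\E|\varphi_i-\tilde\varphi_i|\leq Cs_2s_3s_4\sqrt{\epsilon_2\epsilon_3\epsilon_4}\leq C\epsilon s_2s_3s_4\leq CD.
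\]

Suppose next that $\epsilon>\frac12$, so that $D\geq2P(1-\epsilon)$. Apply H\"older's inequality to $\prod_ik_i=\prod_l(\prod_{i\neq l}k_i)^{1/3}$, in the manner of the Loomis--Whitney inequality (cf. \cite{Fi}), and use the independence of each triple. This gives
\[
\E\prod k_i\leq\prod\|k_i\|_{4/3}\leq\prod\big(\|k_i\|_1\|k_i\|_2\big)^{1/2}\leq P\prod(1-\epsilon_i)^{1/4}\leq P(1-\epsilon)\leq\frac D2.
\]
Hence $\E(\hat X+\hat Y)\leq2D$, and $T_1\leq\E(X+Y)\leq CD$.\cqfd

The second inequality is based on a comparison of the variables two at a time.

\begin{lemma}\label{pair}
Let $i\neq l$, and let $\Theta\geq0$ be a bounded function of the two variables other than $g_i$ and $g_l$.

{\rm(i)} Let $A_i,A_l$ be the events that $\xi_i$, resp. $\xi_l$, belongs to a given half-line unbounded from above. If $\PP(A_i)\leq\PP(A_l)$, then $\E[J_i\1_{A_i\cap A_l}\Theta]\geq0$.

{\rm(ii)} If $u_i,u_l\geq0$ are bounded and non-decreasing, then $\E[(J_i+J_l)u_i(\xi_i)u_l(\xi_l)\Theta]\geq0$.
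\end{lemma}
\pf{Lemma \ref{pair}}
Condition on the two other variables, and denote the conditional law by $\PP^\circ$. Since triples are independent, $\xi_i$ and $\xi_l$ keep their individual laws. Let $(\tilde\xi_i,\tilde\xi_l)$ be an independent copy of the pair under $\PP^\circ$. Put $A=A_i\cap A_l$, and let $\tilde A_i,\tilde A_l,\tilde A$ be the corresponding events for the copy. Then
\[
\E^\circ[J_i\1_A]=\E^\circ[\sgn(\xi_i-\tilde\xi_i)\1_A].
\]
The set $A\cap\tilde A$ contributes zero by antisymmetry. On $A\setminus\tilde A_i$ the sign is $+1$. The remaining part of $A$ is contained in $A\setminus\tilde A_l$. So
\[
\E^\circ[J_i\1_A]\geq\big(\PP(A_l)-\PP(A_i)\big)\PP^\circ(A),
\]
which proves (i). Adding the same inequality with $i$ and $l$ exchanged proves (ii) for indicator functions. The general case follows from $u=\int_0^\infty\1_{u>\lambda}d\lambda$.\cqfd

\begin{lemma}\label{sum}
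For $\frac15\leq\alpha\leq1$, it holds that $T_1+T_2+T_3+T_4\leq0$.
\end{lemma}
\pf{Lemma \ref{sum}}
The exchange $(g_1,g_2)\leftrightarrow(g_3,g_4)$ turns $X$ into $Y$ and reverses the sign of $\sum J_i\psi'(g_i)$. It is therefore enough to prove that
\begin{equation}\label{goal}
\E\Big[X\sum_{i=1}^4J_i\psi'(g_i)\Big]\geq0.
\end{equation}
For $\alpha\geq\frac12$, $\psi'=1$ and $F$ is non-increasing. Then \eqref{goal} is Lemma \ref{pair}(ii) for the pairs $(1,2)$ and $(3,4)$.

In general we use that
\begin{equation}\label{num}
1\leq M\leq2.3,\qquad0.31\leq q'\leq1.
\end{equation}
Indeed, for fixed $r$, both $F(r)$ and $F(r)(1-r)(1+\beta r)$ are non-increasing in $\alpha$. For $\alpha=\frac15$ their maxima are attained at $r=\frac34$ and $r=\frac12$ respectively. They equal $4^{3/5}<2.3$ and $(3^9/2^6)^{1/5}<3.2$. So \eqref{num} follows from \eqref{q}.

For $i=1,2$, write
\[
g_i=\int_0^1\1_{g_i>\lambda_i}d\lambda_i,\qquad g_i\psi'(g_i)=q(g_i)=\int_0^1q'(\lambda_i)\1_{g_i>\lambda_i}d\lambda_i.
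\]
For $i=3,4$, write $F(g_i)=p(g_i)M_i$ with $M_i=M(g_i)$. The left hand side of \eqref{goal} becomes the integral over $(\lambda_1,\lambda_2)$ of
\[
\Sigma=\mathcal L\big[(c_1J_1+c_2J_2)M_3M_4+J_3M_4+J_4M_3\big],
\]
where $c_i=q'(\lambda_i)$ and $\mathcal L[Z]=\E[Z\,\1_{g_1>\lambda_1}\1_{g_2>\lambda_2}\,p(g_3)p(g_4)]$. We show that $\Sigma\geq0$ for all $c_1,c_2\in[0.31,1]$.

By symmetry, assume that $\PP(g_1>\lambda_1)\leq\PP(g_2>\lambda_2)$. For bounded $\Theta\geq0$ and $i=1,2$, Lemma \ref{pair} shows that $\mathcal L$ is non-negative on each of
\begin{equation}\label{pos}
\begin{aligned}
&J_1\Theta(g_3,g_4),\qquad(J_1+J_2)\Theta(g_3,g_4),\qquad J_3+J_4,\\
&(J_i+J_3)\Theta(g_4),\qquad(J_i+J_4)\Theta(g_3).
\end{aligned}
\end{equation}
In particular $\Sigma$ is non-decreasing in $c_1$. It is affine in $c_2$. So only $c_1=0.31$ and $c_2\in\{0.31,1\}$ need be considered.

Let $a_0$ be a constant and $a_1,a_2$ affine functions, with $a_0+a_1(y)+a_2(y)=y$. Set
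\[
R_i=c_iM_3M_4-a_i(M_3)-a_i(M_4),\qquad i=1,2.
\]
The argument of $\mathcal L$ in $\Sigma$ is identically equal to
\begin{align*}
&(R_1-R_2)J_1+R_2(J_1+J_2)+a_0(J_3+J_4)\\
&\qquad+\sum_{i=1}^2\big(a_i(M_4)(J_i+J_3)+a_i(M_3)(J_i+J_4)\big).
\end{align*}
By \eqref{pos}, it suffices to have $a_0,a_1,a_2\geq0$ on $[1,2.3]$, and $R_1\geq R_2\geq0$ on $[1,2.3]^2$. The $R_i$ are symmetric in $(M_3,M_4)$ and affine in each variable, so only the corners have to be checked. The following choices work.
\[
\begin{array}{c|c|c|cc|ccc}
c_2&a_0&i&a_i(1)&a_i(2.3)&R_i(1,1)&R_i(1,2.3)&R_i(2.3,2.3)\\\hline
0.31&1&1,2&0&0.65&0.31&0.063&0.3399\\\hline
1&0.45&1&0.1&0&0.11&0.613&1.6399\\
&&2&0.45&1.85&0.1&0&1.59
\end{array}
\]
This proves \eqref{goal}.\cqfd

\noindent\underline{\bf Remark.}\\
The lemma needs some lower bound on $\alpha$. Let $(b_1,\dots,b_4)$ be uniformly distributed on the points of $\{0,1\}^4$ with even sum. Take $g_i=r_*b_i$ for $i\neq3$, and $g_3=\tau b_3$. As $\tau\to0^+$, $\sum T_i$ tends to $r_*^2(K-3-\frac2K)/16$. This is positive for $\alpha\leq\frac18$, where $K\geq7^{3/4}>4$.

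\section{Control of the oscillations and proof of Theorem \ref{th1}.}

\begin{lemma}\label{Ga}
In case {\rm(a)}, $G=0$ almost everywhere.
\end{lemma}
\pf{Lemma \ref{Ga}}
By Lemma \ref{ind}, the results of Section 4 apply at almost every point. By Lemma \ref{Geq}, for a.a. $t$ and all integers $R$,
\[
0\leq\int_{|v|\leq R}G(t)\,dxdv=2\int_0^t\!\!\int_{|v|\leq R}T_1\,dmdxds.
\]
The positive part of $T_1$ is integrable over all velocities, by \eqref{TD} and \eqref{Dint}. The above inequality then shows that so is its negative part. We may thus let $R\to\infty$ and use the collision symmetries. Together with Lemma \ref{sum}, this gives
\[
\int G(t)\,dxdv=\frac12\int_0^t\!\!\int(T_1+T_2+T_3+T_4)\,dmdxds\leq0.
\]
\cqfd

In case (b), dispersion takes the place of Lemma \ref{sum}. For $\theta\geq0$ on $\T^2$ and $V,s>0$, the change of variables $y=sv$ and periodicity give
\begin{equation}\label{disp}
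\int_{|v|\leq V}\theta(x\pm sv)\,dv\leq C(V^2+s^{-2})\|\theta\|_{L^1(\T^2)}.
\end{equation}
Two consequences of \eqref{B2} will be needed. In complex notation, with $\vartheta$ the oriented angle,
\[
v'-v=\tfrac12(1-e^{i\vartheta})(v_*-v),\qquad v'_*-v=\tfrac12(1+e^{i\vartheta})(v_*-v).
\]
Where $B\neq0$, both factors are bounded away from zero. So for $\zeta\geq0$ and every $v$,
\begin{equation}\label{cv}
\int B(\zeta_*+\zeta'+\zeta'_*)\,dv_*d\sigma\leq C\int\zeta(u)\,du.
\end{equation}
By the collision symmetries, the image of $dm$ under any two of the four velocities then has a bounded density. Secondly, the six distances between the four velocities are comparable where $B\neq0$. Hence
\begin{equation}\label{speed}
\text{each of the four speeds is at most $C$ times the larger of any two of them.}
\end{equation}

\begin{lemma}\label{Gb}
In case {\rm(b)}, $G=0$ almost everywhere.
\end{lemma}
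\pf{Lemma \ref{Gb}}
With $\langle v\rangle=(1+|v|^2)^{1/2}$, set
\[
e(t,x)=\int\langle v\rangle^2w\,dv,\qquad\varrho(t,x)=\int\langle v\rangle^{-1/2}G\,dv.
\]
Since $w\leq1$ and $d=2$, one has $\varrho\leq2\int w\,dv\leq C\sqrt e$. So $\|e(t)\|_{L^1}$ and $\|\varrho(t)\|_{L^2}$ are bounded.

Next, $\E|\delta g_1|\leq\min(KG,2w)$, and $\E|\delta F(g_1)|\leq2\E|F(g_1)-1|\leq Cw$. The same holds at the other three velocities. By \eqref{cub},
\[
\int BT_1\,dv_*d\sigma\leq C\int B(G'w_*w'_*+G_*w'w'_*)\,dv_*d\sigma=C\int N(v,u)G(u)\,du.
\]
Here $N$, which depends on $(t,x)$, is the sum of two densities. One is that of the image of $w_*w'_*\,dm$ under $(v,v')$, and the other that of the image of $w'w'_*\,dm$ under $(v,v_*)$. By \eqref{cv}, the collision symmetries and \eqref{speed},
\begin{equation}\label{N}
0\leq N\leq C,\qquad\int N(v,u)\big(\langle v\rangle^2+\langle u\rangle^2\big)dv\leq Ce\quad\text{for a.a. }u.
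\end{equation}
Let $\phi\geq0$ with $\|\phi\|_{L^2(\T^2)}=1$. Lemma \ref{Geq} gives $\int\phi\,\varrho(t)\,dx\leq C\int_0^tI(s)\,ds$, where
\[
I(s)=\int\phi(x+sv)\langle v\rangle^{-1/2}N(v,u)G(u)\,dvdudx,
\]
and $N,G$ are taken at $(t-s,x)$. Put $R=s^{-1/3}$. The region $\langle u\rangle,\langle v\rangle\leq R$ contributes at most $CR^{5/2}\|\varrho(t-s)\|_{L^2}$ to $I(s)$.

In the complement, $\langle v\rangle^2+\langle u\rangle^2\geq\frac12(\langle v\rangle^2+U^2)$ with $U=\max(\langle u\rangle,R)$. By \eqref{disp},
\begin{align*}
\int\frac{\phi^2(x+sv)}{\langle v\rangle(\langle v\rangle^2+U^2)}\,dv&\leq C\sum_{n\geq0}\frac{4^n+s^{-2}}{2^n(4^n+U^2)}\\
&\leq C\Big(\frac1U+\frac1{s^2U^2}\Big)\leq\frac C{\langle u\rangle}\Big(1+\frac1{s^2R}\Big).
\end{align*}
By the Cauchy--Schwarz inequality in $v$ and \eqref{N}, the complement therefore contributes at most $C(1+s^{-1}R^{-1/2})\int\sqrt e\,\varrho\,dx$. Since $R^{5/2}=s^{-1}R^{-1/2}=s^{-5/6}$, we obtain
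\[
\|\varrho(t)\|_{L^2}\leq C\int_0^t(1+s^{-5/6})\|\varrho(t-s)\|_{L^2}\,ds.
\]
The kernel is locally integrable and $\|\varrho\|_{L^2}$ is bounded. Hence $\varrho=0$.\cqfd

\pf{Theorem \ref{th1}}
By Lemmas \ref{Ga} and \ref{Gb}, $\mu$ is almost everywhere a Dirac mass. So $(f_j)$ converges locally in measure to a function $f$. By \eqref{ap} it converges in $L^1([0,T]\times\T^d\times\R^d)$. By the equicontinuity in Lemma \ref{tail}, it converges in $C([0,T];L^1)$.

Along a further subsequence, $X_j$ and $Y_j$ converge almost everywhere to the corresponding products formed with $f$. Use dominated convergence for $|v_*|\leq L$, and Lemma \ref{tail} with Fatou's lemma for $|v_*|>L$. It follows that $Q_j^\pm(f_j)\to Q^\pm(f)$ in $L^1([0,T]\times\T^d\times\{|v|\leq R\})$, which gives \eqref{mild}.

Mass and momentum pass to the limit thanks to the energy bound. So do the entropies $\int h_j(f_j(t))\,dxdv$, by \eqref{hb} and \eqref{hj}. Fatou's lemma, applied to the energy and to the entropy production, completes \eqref{cons} and \eqref{ent}.

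Thus $f$ is a solution. The two choices of $(f_j)$ in Section 3 give the two assertions of the theorem.\cqfd

\section{Control of the mass density and proof of Theorem \ref{th2}.}
The assumptions of Theorem \ref{th2} are in force in this section. The one-dimensional Bony functional of \cite{AN1} is replaced by \eqref{disp}, with a splitting into short and long flight times in the spirit of \cite{LP}.

\begin{lemma}\label{dens}
For $T>0$, the approximations of Lemma \ref{app} satisfy $\int f_j\,dv\leq C_T$ on $[0,T]\times\T^2$, uniformly in $j$.
\end{lemma}
\pf{Lemma \ref{dens}}
Let $V_0=\{|v|<1\}$, and $V_n=\{2^{n-1}\leq|v|<2^n\}$ for $n\geq1$. Set $\rho_n=\int_{V_n}f_j\,dv$, and
\begin{align*}
&r_n(t)=\sup_{s\leq t}\|\rho_n(s)\|_{L^\infty},\qquad m_n(t)=\sup_{s\leq t}\|\rho_n(s)\|_{L^1},\\
&\mathcal R=\sum_nr_n,\qquad\mathcal M=\sum_n4^nm_n.
\end{align*}
Both sums are finite, since $f_j$ is freely transported for $|v|>j$. Start from
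\begin{equation}\label{gain}
\sup_{s\leq t}f_j^\sharp(s)\leq f_{0,j}+\int_0^tQ_j^+(f_j)^\sharp\,ds.
\end{equation}
Multiply by $\langle v\rangle^2$, integrate, and use $\langle v\rangle^2\leq\langle v'\rangle^2+\langle v'_*\rangle^2$ together with \eqref{ap}. It results that
\begin{equation}\label{MR}
\mathcal M(t)\leq C\Big(1+\int_0^t\mathcal R(s)\,ds\Big).
\end{equation}
One of $|v'|,|v'_*|$ is at least $|v|/\sqrt2$, and $f_j\leq1$. So by \eqref{cv}, $Q_j^+(f_j)\leq C\sum_{l\geq n-1}\rho_l$ for $v\in V_n$. By \eqref{disp},
\begin{align*}
\int_0^t\!\!\int_{V_n}\rho_l(t-s,x-sv)\,dvds&\leq C\int_0^t\min\{4^nr_l,(4^n+s^{-2})m_l\}\,ds\\
&\leq C\big(t4^nm_l+2^n\sqrt{r_lm_l}\big),
\end{align*}
with $r_l,m_l$ taken at time $t$. Hence \eqref{gain} yields
\[
r_n\leq\int_{V_n}\sup_xf_{0,j}\,dv+C\sum_{l\geq n-1}\big(t4^nm_l+2^n\sqrt{r_lm_l}\big).
\]
Summing over $n$ and using \eqref{f2} gives $\mathcal R\leq C(1+t\mathcal M+\sqrt{\mathcal R\mathcal M})$. Thus $\mathcal R\leq C+C(1+t)\mathcal M$. The bound now follows from \eqref{MR} and Gronwall's lemma.\cqfd

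\pf{Theorem \ref{th2}}
Let $f$ be a solution obtained as a limit of these approximations. Then $\int f\,dv\leq C_T$ for $t\leq T$. Hence $\langle v\rangle^2Q^\pm(f)$ is integrable on $[0,T]\times\T^2\times\R^2$, and the collision symmetries give the conservation of energy.

The bounds on the range of $f$ are obtained by the initial layer argument of \cite{AN1}. Write $Q(f)=F(f)\nu^+-f\nu^-$, where
\[
\nu^+=\int Bf'f'_*F(f_*)\,dv_*d\sigma,\qquad\nu^-=\int Bf_*F(f')F(f'_*)\,dv_*d\sigma.
\]
By \eqref{cv}, $\nu^\pm\leq C_T$. So $f\geq e^{-C_TT}\ell(v)>0$, with $\ell=\inf_xf_0$.

For fixed $(t,x,v)$, consider the measure $B\,dv_*d\sigma$. By \eqref{B3}, the set $\{|v_*|\leq R\}$ has measure at least $\pi c_B(R^2-\gamma_0^2)$. By \eqref{cv}, the set $\{\max(f',f'_*)>\frac12\}$ has measure at most $C_T$. Choose $R$ so that the difference of these bounds is at least $2$. Then choose $\delta>0$ so that $2\pi B_0|\{|v_*|\leq R,\ \ell(v_*)<\delta\}|\leq1$. Since $F\geq\frac12$ on $[0,\frac12]$, we obtain
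\[
\nu^-\geq b_T:=\tfrac14\delta e^{-C_TT}.
\]
As $F(1)=0$, there is $\eta>0$ such that $\partial_tf^\sharp\leq-b_T/2$ wherever $f^\sharp\geq1-\eta$. Therefore $1-f\geq\min(\eta,b_Tt/2)$, which is the claimed upper bound. Since $|z^\alpha-\tilde z^\alpha|\leq z^{\alpha-1}|z-\tilde z|$ for $z>0$ and $\tilde z\geq0$, it implies that
\begin{equation}\label{FL}
|F(r)-F(f(t,x,v))|\leq C_Tt^{\alpha-1}|r-f(t,x,v)|,\qquad r\in[0,1],\quad0<t\leq T.
\end{equation}

Let $\tilde f$ be any solution, and $\Delta=|f-\tilde f|$. No bound is assumed for the mass density of $\tilde f$, so we only estimate $(f-\tilde f)_+$. One has $f'f'_*-\tilde f'\tilde f'_*\leq f'\Delta'_*+\Delta'f'_*$. Where $\tilde f<f$, also $\tilde f\tilde f_*-ff_*\leq f\Delta_*$. Together with \eqref{FL}, this shows that on $\{\tilde f<f\}$,
\begin{align*}
Q(f)-Q(\tilde f)\leq C_Tt^{\alpha-1}\int B\big(&f'\Delta'_*+\Delta'f'_*+f'f'_*(\Delta+\Delta_*)\\
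&+f\Delta_*+ff_*(\Delta'+\Delta'_*)\big)dv_*d\sigma.
\end{align*}
Each term contains $\Delta$ at one velocity and $f$ at another. By \eqref{cv} and the collision symmetries, its $dmdx$-integral is at most $C\|\Delta\|_{L^1}\sup_x\int f\,dv$. Hence
\[
\int(f-\tilde f)_+(t)\,dxdv\leq\int(f_0-\tilde f_0)_+\,dxdv+C_T\int_0^ts^{\alpha-1}\|\Delta(s)\|_{L^1}\,ds.
\]
Now $\Delta=2(f-\tilde f)_+-(f-\tilde f)$, and both solutions conserve mass. So
\[
\|\Delta(t)\|_{L^1}\leq\|\Delta(0)\|_{L^1}+2C_T\int_0^ts^{\alpha-1}\|\Delta(s)\|_{L^1}\,ds.
\]
Gronwall's lemma gives the stability estimate, and with it uniqueness.\cqfd

\end{document}
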